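\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\lb}{\label}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\begin{center}
{\Large\bf ${\cal N}{=}4$ mechanics on general Clifford manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a manifestly ${\cal N}=4$ supersymmetric off-shell formulation of the $d=1$ sigma models with an arbitrary CKT (Clifford K\"ahler with torsion) target space, and prove that it is locally complete. The general multiplet lives on the three-theta analytic subspace of the bi-harmonic superspace. It is specified by two analytic vector potentials related by a zero-curvature equation. Every invariant sigma-model action is the superspace integral of one unconstrained scalar function. This was previously known for quaternionic or constant complex structures. We also find the general Wess-Zumino term. Contrary to what has been assumed, ordinary and mirror $({\bf 4,4,0})$ multiplets do not exhaust these models: the two sectors of the tangent bundle need not be integrable. We classify the multiplets with one integrable sector, and give examples with none. We exhibit eight-dimensional CKT metrics which cannot be obtained from ordinary and mirror multiplets for any choice of complex structures and torsion.
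\end{abstract}

\section{Introduction}

A supersymmetric sigma model written in terms of off-shell superfields usually comes with a solution of the constraints on its target geometry. The K\"ahler potential is the Lagrangian of chiral superfields \cite{Zum}, and the analytic hyper-K\"ahler potential is the Lagrangian of hypermultiplets in harmonic superspace \cite{HSS}. In each such case one has to ask whether the superfields reproduce \emph{all} the geometries that supersymmetry allows.

For ${\cal N}=4$, $d=1$ models with equal numbers of physical bosons and fermions, the allowed geometries were characterized in \cite{CP,GPS,Hull}. They carry three anticommuting complex structures, which need not be quaternionic, and are called CKT. The quaternionic case is the weak HKT geometry. A scalar potential for the metric was found for constant complex structures in \cite{MS,Hull}. Banos and Swann \cite{BS} proved that such a potential exists locally for every HKT metric.

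Delduc and Ivanov \cite{DI} constructed the harmonic superspace action of nonlinear $({\bf 4,4,0})$ multiplets obeying $D^{++}q^{+a}=\cL^{+3a}(q^+,u)$ and showed that its target is weak HKT. The completeness of this construction was stated as a conjecture in \cite{FIS2}. It was also shown in \cite{DI}, with ${\cal N}=2$ superfields, that non-quaternionic CKT geometries appear when mirror multiplets are added. That analysis rests on the hypothesis that supersymmetry does not mix the two kinds of multiplets. It led to the proposal that the general CKT geometry is fixed by a scalar Lagrangian and by one potential of the type $\cL^{+3a}$ for each kind. The models with linear multiplets were worked out in \cite{FIS1,FS}, and CKT models have since been identified with such ``bi-HKT'' systems \cite{FS,FIS2}.

Here we treat the CKT conditions without any additional hypothesis. All geometric data are smooth, metrics are positive definite, and the statements are local. Our results are the following.

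\medskip\noindent{\bf (A)} In the bi-harmonic superspace of \cite{IN}, every multiplet of this class is described by superfields $z^A=(q^a,p^\mu)$, of harmonic charges $(1,0)$ and $(0,1)$, such that
\be
D^{1,1}z^A=0\,,\qquad D^{2,0}z^A=\cL^A(z,u,v)\,,\qquad D^{0,2}z^A=\cL'^A(z,u,v)\,. \lb{A1}
\ee
The potentials are holomorphic in $z$, of order $z^2$, real in the sense of Sect.~4.1, and satisfy
\be
[\cD^{2,0},\cD^{0,2}]=0\,,\qquad \cD^{2,0}=\hat\partial^{2,0}+\cL^A\partial_A\,,\quad \cD^{0,2}=\hat\partial^{0,2}+\cL'^A\partial_A\,. \lb{A2}
\ee
The hatted derivatives act on the explicit harmonics only. Conversely, any such pair of potentials defines a multiplet.

\medskip\noindent{\bf (B)} Every invariant sigma-model action of this multiplet equals
\be
S_L=-\frac14\int dt\,D_0D_1D_2D_3\,L\,, \lb{B1}
\ee
where $L$ is an unconstrained real function on the target space. In particular, every CKT metric has a scalar potential.

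\medskip\noindent{\bf (C)} Every invariant coupling to an abelian background gauge field equals
\be
S_{WZ}=-i\int dt\,du\,dv\left(D^{-1,1}D^{-1,-1}V^{2,0}+D^{1,-1}D^{-1,-1}V^{0,2}\right), \lb{C1}
\ee
where $V^{2,0}$ and $V^{0,2}$ are functions of $(z,u,v)$ with $\cD^{2,0}V^{0,2}=\cD^{0,2}V^{2,0}$.

\medskip\noindent{\bf (D)} The set of potentials proposed in \cite{DI} is incomplete. Already in eight dimensions there are CKT metrics which are not the metric of any system of ordinary and mirror multiplets, linear or nonlinear.

\medskip
Several of our tools come from earlier work. The twistor space over $S^2\times S^2$ associated with three anticommuting complex structures was constructed, in the setting of generalized geometry, in \cite{RTW}. The differentials of Sect.~2.2 extend Salamon's complex \cite{Sal}. The idea of deducing a potential from a vanishing theorem on twistor space is taken from \cite{BS}, although a different cohomology group is needed here.

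In Sect.~2 we reduce the CKT conditions to linear equations for the metric. Sect.~3 fixes the bi-harmonic notation. Statements (A), (B) and (C) are proved in Sect.~4. Sect.~5 treats particular cases, proves (D), and shows that \p{A2} is a genuine nonlinear restriction on the potentials.

\section{${\cal N}=1$ formulation and the target geometry}

\subsection{Geometrical constraints}

The models under study have the ${\cal N}=1$ action
\be
S=-\frac12\int dt\,d\theta\Big[ig_{MN}DX^M\dot X^N+\frac1{3!}c_{MNK}DX^MDX^NDX^K\Big],\qquad D^2=i\partial_t\,, \lb{act}
\ee
with a metric $g$ and a three-form $c$ on a manifold $\cM$. They have three further supersymmetries $\delta X=\epsilon^rI_r\,DX$. We use two facts established in \cite{CP,GPS,Hull} (see also Sect.~2 of \cite{DI}).

First, the ${\cal N}=4$ algebra closes if and only if
\be
I_rI_s+I_sI_r=-2\delta_{rs} \lb{cliff}
\ee
and $I_n=n^rI_r$ is integrable for each unit vector $\vec n$. Such a triple is called a Clifford structure. It is the same thing as an off-shell multiplet.

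Second, \p{act} is invariant if and only if, for each $\vec n$, the metric is $I_n$-Hermitian and
\be
c=\iota_nd\omega_n+\chi_n+\bar\chi_n\,,\qquad \bar\partial_n\chi_n=0\,. \lb{ckt}
\ee
Here $\omega_n=g(I_n\cdot,\cdot)$, and $\chi_n$ is a $(0,3)$-form for $I_n$. The derivation $\iota_n$ inserts $I_n$ into each argument of a form in turn, so it multiplies $(p,q)$-forms by $i(p-q)$. A convention-dependent constant has been absorbed into $c$ in \p{ckt}.

The torsion is fixed by the other data. To see this, let a trilinear form $\tau$ satisfy
\be
\tau(I_rY_1,Y_2,Y_3)=\tau(Y_1,I_rY_2,Y_3)=\tau(Y_1,Y_2,I_rY_3)\,,\qquad r=1,2\,. \lb{tri}
\ee
Then $\tau(I_1I_2Y_1,Y_2,Y_3)$ and $\tau(I_2I_1Y_1,Y_2,Y_3)$ both equal $\tau(Y_1,I_1Y_2,I_2Y_3)$, so $\tau=0$. Hence the non-negative operators $\iota_r^2+9$ have no common zero mode on three-forms, and their sum is invertible. Eq.~\p{ckt} gives
\be
(\iota_n^2+9)\,c=8\,\iota_nd\omega_n\,,\qquad c=8\Big(27+\sum_s\iota_s^2\Big)^{-1}\sum_r\iota_rd\omega_r\,. \lb{tors}
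\ee

The operator $P=-I_1I_2I_3$ commutes with the $I_r$, and $P^2=1$. Denote its eigenbundles by $T_\pm$ and their ranks by $4n_\pm$. The triple $I_r$ is quaternionic on $T_+$, and $-I_r$ is quaternionic on $T_-$. These are the ordinary and mirror sectors of \cite{FS}. We call the structure \emph{split} if both $T_+$ and $T_-$ are integrable. This includes the case where one of them is zero. The systems of \cite{DI,FIS1,FS,FIS2} are split, since there $T_\pm$ are spanned by the coordinate directions of the two kinds of multiplets.

\subsection{Four differentials}

For spinors $u,w\in\mathbb C^2$ put $\la u,w\ra=u^1w^2-u^2w^1$ and $\hat u=(-\bar u^2,\bar u^1)$. The complexified bundles $T_\pm$ have local frames $e_{ia}$, $a=1,\dots,2n_+$, and $e_{\alpha\mu}$, $\mu=1,\dots,2n_-$, such that $e_a(u)=u^ie_{ia}$ and $e_\mu(v)=v^\alpha e_{\alpha\mu}$ obey
\be
I_re_a(u)=e_a(-i\sigma_ru)\,,\qquad I_re_\mu(v)=e_\mu(i\sigma_rv)\,,\qquad \overline{e_A(u)}=e_B(\hat u)\,\Omega^B{}_A\,. \lb{frame}
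\ee
Here $A=(a,\mu)$, and $\Omega$ is a constant real block-diagonal matrix with $\Omega^2=-1$. Define one-forms $\vartheta^A(u)$ by $\vartheta^A(u)[e_B(w)]=\la u,w\ra\delta^A_B$.

Let $\Pi(u,v)$ be the distribution spanned by $e_a(u)$ and $e_\mu(v)$. It is the common kernel of $\vartheta^a(u)$ and $\vartheta^\mu(v)$. If $(\vec n\cdot\vec\sigma)u=u$, the $(0,1)$ bundle of $I_n$ is $\Pi(u,\hat u)$. The obstruction to the involutivity of $\Pi(u,v)$ consists of the values of $\vartheta^a(u),\vartheta^\mu(v)$ on the brackets of $e_a(u),e_\mu(v)$. These values are polynomials in $u$ and $v$. A polynomial which vanishes for $v=\hat u$ vanishes identically. Thus the $I_n$ are all integrable if and only if the $\Pi(u,v)$ are all involutive.

The bracket $[e_a(u),e_b(u)]$ then lies in $\Pi(u,v)$ for every $v$, so it has no $T_-$ component. The same applies with the sectors exchanged, and involutivity takes the form
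\begin{align}
&[e_a(u),e_b(u)]=C_{ab}^c(u)\,e_c(u)\,,\qquad [e_\mu(v),e_\nu(v)]=C_{\mu\nu}^\rho(v)\,e_\rho(v)\,,\nonumber\\
&[e_a(u),e_\mu(v)]=C_{a\mu}^b(v)\,e_b(u)+C_{a\mu}^\nu(u)\,e_\nu(v)\,. \lb{br}
\end{align}
Each coefficient is a linear function of the argument shown. Indeed, if $Cu^1$ and $Cu^2$ are polynomials then so is $C$, and its degrees in $u$ and $v$ follow by counting.

Introduce odd variables $\xi^a,\xi^\mu$ dual to $e_a(u),e_\mu(v)$. The restriction $\beta|$ of a form $\beta$ to $\Pi(u,v)$ is a polynomial in the $\xi$. We grade such polynomials by their degrees in $\xi^a$ and in $\xi^\mu$. By \p{br} and Cartan's formula,
\be
(d\beta)|=(d_u+d'_v)\,\beta|\,,\qquad d_u=u^id_i\,,\quad d'_v=v^\alpha d'_\alpha\,.
\ee
The operators $d_i$ and $d'_\alpha$ do not depend on $u,v$, and they have bidegrees $(1,0)$ and $(0,1)$. Since $(d_u+d'_v)^2=0$ for all $u,v$, the four of them are nilpotent and anticommute. We set
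\be
\Delta=d_1d_2\,,\quad \Delta'=d'_1d'_2\,,\qquad\text{so that}\quad d_ud_w=\la u,w\ra\Delta\,,\quad d'_ud'_w=\la u,w\ra\Delta'\,.
\ee

\subsection{Metric and torsion}

If $g$ is Hermitian for all $I_n$, then $P$ is orthogonal and $T_+\perp T_-$. The spaces $\Pi(u,\hat u)$ are null, whence
\be
g(e_a(u),e_b(w))=\la u,w\ra G_{ab}\,,\qquad g(e_\mu(v),e_\nu(w))=\la v,w\ra G'_{\mu\nu}\,,
\ee
with antisymmetric $G_{ab}$ and $G'_{\mu\nu}$. Put $G=\frac12G_{ab}\xi^a\xi^b$, $G'=\frac12G'_{\mu\nu}\xi^\mu\xi^\nu$ and $\sigma=\vec n\cdot\vec\sigma$. On restricted forms $\iota_n$ acts as the variation $\delta u=-i\sigma u$, $\delta v=i\sigma v$. We have $\omega_n|=-i\la\sigma u,u\ra G+i\la\sigma v,v\ra G'$ and $\iota_n\omega_n=0$, so
\be
(\iota_nd\omega_n)|=(d'_{\sigma v}-d_{\sigma u})\big(\la\sigma u,u\ra G-\la\sigma v,v\ra G'\big)\,. \lb{ido}
\ee
We now solve the first equation in \p{tors} for the parts $c_{kl}$ of $c|$ of bidegree $(k,l)$.

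The part $c_{30}$ is cubic in $u$ and obeys $(\iota_n^2+9)c_{30}=-8\la\sigma u,u\ra d_{\sigma u}G$. Sum this over the three coordinate directions of $\vec n$. On cubic polynomials $\sum_r\iota_r^2=-15$, so the left side gives $12c_{30}$. The right side gives zero, because $\sum_r\sigma_ru\otimes\sigma_ru=u\otimes u$. Hence $c_{30}=0$, and then $d_iG=0$. In the same way $c_{03}=0$ and $d'_\alpha G'=0$.

The $(2,1)$ part of \p{ido} is $\la\sigma u,u\ra d'_{\sigma v}G$. For $\sigma=\sigma_3$,
\be
\la\sigma u,u\ra d'_{\sigma v}+2\la u,v\ra d'_u=2(u^1)^2v^2d'_1-2(u^2)^2v^1d'_2\,,
\ee
and this expression is annihilated by $\iota_3^2+9$. By $SU(2)$ covariance the analogous statement holds for any $\vec n$. It follows that $c_{21}+2\la u,v\ra d'_uG$ is annihilated by every $\iota_n^2+9$. Its polarization in the spinors is a trilinear form obeying \p{tri}, so it vanishes. Exchanging the two sectors gives $c_{12}$. We obtain
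\be
c|=2\la u,v\ra\,(d_vG'-d'_uG)\,,\qquad (dc)|=2\la u,v\ra^2\,(\Delta G'+\Delta'G)\,.
\ee
At $v=\hat u$ the last expression is $\bar\partial_n\chi_n$, which must vanish.

We conclude that every CKT metric satisfies
\be
d_iG=0\,,\qquad d'_\alpha G'=0\,,\qquad \Delta G'+\Delta'G=0\,. \lb{lin}
\ee
It will follow from Sect.~4 that these equations are also sufficient.

\section{${\cal N}=4$, $d=1$ bi-harmonic superspace}

\subsection{Generalities}

Let $u^+,v^+$ be unit spinors, and $u^-=\hat u^+$, $v^-=\hat v^+$. The harmonics $u^\pm$ and $v^\pm$ have charges $(\pm1,0)$ and $(0,\pm1)$. We use the central basis, where
\be
D^{2,0}=\partial^{2,0}=u^{+i}\frac{\partial}{\partial u^{-i}}\,,\qquad D^{0,2}=\partial^{0,2}=v^{+\alpha}\frac{\partial}{\partial v^{-\alpha}}\,.
\ee
Functions of charge $(k,l)$ are smooth sections of $\cO(k,l)$ over $Q=\mathbb{CP}^1\times\mathbb{CP}^1$, and these two derivatives form the $\bar\partial$ operator of $Q$.

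We need the following standard facts \cite{HSS}, and their counterparts for $v$. A function of $u$-charge $k$ annihilated by $\partial^{2,0}$ is zero if $k<0$, and is a polynomial of degree $k$ in $u^+$ otherwise. A neutral function is of the form $\partial^{2,0}\rho$ if and only if its $u$-integral vanishes. The conjugation $\tilde f(u^+,v^+)=\overline{f(u^-,v^-)}$ preserves charges, commutes with $\partial^{2,0}$ and $\partial^{0,2}$, and squares to $(-1)^{k+l}$.

A function on $Z=\cM\times Q$ is called \emph{analytic} if it is annihilated by $e_a(u^+)$ and $e_\mu(v^+)$. The two harmonic derivatives commute with these vector fields, so they preserve analyticity. The tilde conjugation preserves it by \p{frame}. The fields $e_a(u^+)$, $e_\mu(v^+)$, $\partial^{2,0}$, $\partial^{0,2}$ are in involution. By the Newlander-Nirenberg theorem they make $Z$ a complex manifold, fibred holomorphically over $Q$ (cf.\ \cite{RTW}).

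\subsection{The superfield constraint}

Let $D_k$, $k=0,\dots,3$, be the spinor derivatives, with $\{D_k,D_l\}=2i\delta_{kl}\partial_t$. The multiplet of Sect.~2.1 is an ${\cal N}=4$ superfield $X^M$ subject to \cite{GPS,Hull}
\be
D_rX=I_r\,D_0X\,. \lb{con}
\ee
Define $D(u,v)=\lambda^kD_k$ by either of the equivalent matrix equations
\be
\lambda^0-i\lambda^r\sigma_r=u\,\la v,\cdot\,\ra\,,\qquad \lambda^0+i\lambda^r\sigma_r=-v\,\la u,\cdot\,\ra\,. \lb{lam}
\ee
Then $\{D(u,v),D(u',v')\}=i\la u,u'\ra\la v,v'\ra\partial_t$. We write $D^{1,1}=D(u^+,v^+)$, $D^{1,-1}=D(u^+,v^-)$, and so on.

By \p{frame} and \p{lam}, the image of $\lambda^0+\lambda^rI_r$ lies in $\Pi(u,v)$. So \p{con} implies
\be
D^{1,1}X\in\Pi(u^+,v^+)\qquad\text{for all harmonics}\,. \lb{con2}
\ee
Conversely, $D(u^+,u^-)=-\frac12(D_0+in^rD_r)$, where $(\vec n\cdot\vec\sigma)u^+=u^+$. Applied to $\pm\vec n$, eq.~\p{con2} says that $(D_0\pm in^rD_r)X$ has $I_n$-eigenvalue $\mp i$. Adding these two relations gives \p{con}. The two forms of the constraint are therefore equivalent.

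\section{The general multiplet and its off-shell actions}

\subsection{From the geometry to the potentials}

Fix a point $x_0$ of a Clifford manifold. We look for analytic functions $z^A=(q^a,p^\mu)$, of charges $(1,0)$ and $(0,1)$, defined near $x_0$ for all harmonics, with
\be
z^A=0\,,\qquad dq^a=\vartheta^a(u^+)\,,\qquad dp^\mu=\vartheta^\mu(v^+)\qquad\text{at }x_0\,. \lb{norm}
\ee
Over a small open subset of $Q$ they exist. One takes holomorphic fibre coordinates on $Z$, subtracts their values at $x_0$, and multiplies them by a suitable harmonic-dependent matrix. Analyticity and \p{norm} are preserved by convex combinations whose coefficients depend on the harmonics only. A finite partition of unity on $Q$ thus gives the required functions. The forms in \p{norm} satisfy $\tilde\vartheta=\Omega\vartheta$, so we may replace $z$ by $\frac12(z+\Omega^{-1}\tilde z)$ and obtain
\be
\tilde z=\Omega z\,. \lb{real}
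\ee

By \p{norm} and the compactness of $Q$, the maps $x\mapsto z(x,u,v)$ are charts covering a fixed ball. They are holomorphic for the complex structure with $(0,1)$ bundle $\Pi(u^+,v^+)$. The functions $\partial^{2,0}z$ and $\partial^{0,2}z$ are analytic, and hence holomorphic in $z$:
\be
\partial^{2,0}z^A=\cL^A(z,u,v)\,,\qquad \partial^{0,2}z^A=\cL'^A(z,u,v)\,. \lb{harm}
\ee
They are of order $z^2$ by \p{norm}. The commutativity of the harmonic derivatives gives \p{A2}. By \p{real}, the system \p{harm} is invariant under $z\to\Omega^{-1}\tilde z$. This invariance is what we mean by reality of the potentials.

\subsection{From the potentials to the geometry}

Now let real potentials of order $z^2$ satisfying \p{A2} be given. The fields $\partial/\partial\bar z^A$, $\cD^{2,0}$, $\cD^{0,2}$ are in involution. They define a complex structure near the zero section of the smooth bundle
\be
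N_0=\cO(1,0)^{2n_+}\oplus\cO(0,1)^{2n_-}
\ee
over $Q$. The holomorphic sections are the solutions of \p{harm}. The zero section is one of them, and its holomorphic normal bundle is $N_0$.

Kodaira's theorem \cite{Kod} states that if a compact complex submanifold has normal bundle $N$ with $H^1(N)=0$, then the nearby compact complex submanifolds form a complex manifold. Its tangent spaces are the spaces of holomorphic sections of the respective normal bundles. Here $H^1(Q,N_0)=0$. So the small solutions of \p{harm} form a complex manifold of dimension $4n_++4n_-$. The solutions obeying \p{real} are the fixed points of an antiholomorphic involution. They form a real manifold $\cM$ of the same dimension, and we write them as $z(x,u,v)$. If $N_x$ is the normal bundle of the solution $x$, then $T_x\cM\otimes\mathbb C=H^0(N_x)$.

Put $E_x=H^0(N_x\otimes\cO(-1,0))$ and $E'_x=H^0(N_x\otimes\cO(0,-1))$. At $x=0$ these spaces have dimensions $2n_+$ and $2n_-$, and the corresponding higher cohomology vanishes. By semicontinuity they form vector bundles near $x=0$. Choose bases $s_a$ and $s_\mu$, and set
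\be
e_a(w)=\la u^+,w\ra\,s_a\,,\qquad e_\mu(w)=\la v^+,w\ra\,s_\mu\,.
\ee
These elements of $H^0(N_x)$ form a frame at $x=0$, and therefore nearby. The involution acts on $E_x$ and $E'_x$ antilinearly with square $-1$, so the bases can be chosen to satisfy the last relation in \p{frame}. The first two relations in \p{frame} then define real tensors $I_r$ obeying \p{cliff}.

The section $e_a(w)$ vanishes where $u^+\propto w$, and $e_\mu(w)$ vanishes where $v^+\propto w$. Hence $\Pi(u^+,v^+)$ lies in the kernel of $dz(\cdot,u,v)$, and coincides with it by counting dimensions. It is therefore involutive, and the $I_r$ form a Clifford structure. If the potentials came from Sect.~4.1, this is the original structure, because the distributions $\Pi$ are the same.

It remains to replace $z$ by a superfield obeying \p{real}. The two harmonic constraints in \p{A1} contain no $t$ or $\theta$ derivatives. They are solved by $z=z(X(t,\theta),u,v)$ with an arbitrary real superfield $X$. There are no other solutions, since at each order in the Grassmann variables the ambiguity is an element of $H^0(N_x)$. The condition $D^{1,1}z=0$ is then exactly \p{con2}. This proves (A).

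\subsection{The sigma-model action}

The action \p{B1}, with $L=L(X)$, is invariant by construction. By \p{con}, $D_1D_2D_3L$ is a combination of $D_0\dot X$, $\dot X\,D_0X$ and $(D_0X)^3$. Integration by parts in $t$ removes the first structure. Integration by parts in $\theta$ converts the antisymmetric part of the second into the third. So $S_L$ has the form \p{act}, with some symmetric tensor $g_L$ which we now compute.

Set the fermions to zero. Then \p{con} gives, for $r\neq s$,
\be
D_0D_rX=iI_r\dot x\,,\qquad D_rD_sX=iI_rI_s\dot x\,,\qquad D_0D_1D_2D_3X=P\ddot x+O(\dot x^2)\,.
\ee
We use $I_2I_3=I_1P$ and its cyclic images, integrate the $\ddot x$ term by parts, and put $I_0=1$. The result is
\be
g_L(Y,Y)=\frac12\sum_{k=0}^3L''(I_kY,I_kPY)+\text{terms linear in }\partial_ML\,, \lb{symb}
\ee
where $L''$ is the coordinate Hessian. The products of $T_+$ and $T_-$ components cancel in this sum. Moreover,
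\[
u\otimes w-\sum_r\sigma_ru\otimes\sigma_rw=2(u\otimes w-w\otimes u)\,.
\]
So the second-order part of $g_L(e_a(u),e_b(w))$ is $\la u,w\ra[L''(e_{1a},e_{2b})-L''(e_{2a},e_{1b})]$. In the mirror sector it is the analogous expression with the opposite sign. This agrees with the second-order part of
\be
G=\Delta L\,,\qquad G'=-\Delta'L\,. \lb{pot}
\ee

The difference between $g_L$ and the tensor defined by \p{pot} is thus linear in $\partial_ML$. To see that it vanishes, take $L$ holomorphic for $I_1$ or for $-I_1$. Then $D_1L=\pm iD_0L$, the integrand of \p{B1} is a total time derivative, and $g_L=0$. Also $d_uL=d'_{\hat u}L=0$ for some $u\neq0$, so $\Delta L=\Delta'L=0$. The differentials of such functions span the complexified cotangent space. Hence \p{pot} is the exact metric of $S_L$.

The same argument applies to $L\mapsto\overline{g_{\bar L}}$, and shows that $g_L$ is real for real $L$. Note also that every Clifford structure locally admits positive metrics. If $g_0$ is a positive form at $x_0$, Hermitian for all $I_r$, it suffices to take $dL=0$ and $L''=\frac12g_0(P\cdot,\cdot)$ at that point.

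\subsection{Existence of the scalar potential}

We now show that \p{pot} is the general local solution of \p{lin}. Write $d^\pm=d_{u^\pm}$, $d'^\pm=d'_{v^\pm}$ and $\delta=d^++d'^+$. Introduce two more odd variables $\eta,\eta'$. Assign to $\xi^a,\xi^\mu,\eta,\eta'$ the charges $(-1,0)$, $(0,-1)$, $(-2,0)$, $(0,-2)$. A $(0,j)$-form on $Z$ with values in $\cO(k,l)$ is then a polynomial of degree $j$ in these variables, of total charge $(k,l)$. The Dolbeault operator is
\be
\bar\partial=\delta+\eta\,\partial^{2,0}+\eta'\,\partial^{0,2}\,.
\ee

To a solution of \p{lin} we attach the $(0,3)$-form
\be
\Phi=(\eta'+d'^-)\,G+(\eta+d^-)\,G'
\ee
with values in $\cO(-2,-2)$. Since $d^+G=0$,
\be
\bar\partial\,(\eta'+d'^-)G=-\eta'd'^+G+d'^+d'^-G+\eta'd'^+G=\Delta'G\,.
\ee
The second term of $\Phi$ similarly gives $\Delta G'$. So $\bar\partial\Phi=0$.

\medskip\noindent{\it Exactness of $\Phi$.} The three sections $u^1v^1$, $u^2v^2$ and $u^1v^2+u^2v^1$ of $\cO(1,1)$ have no common zero. The sets $Q_1,Q_2,Q_3$ on which they do not vanish are affine varieties covering $Q$. Each $\{x_0\}\times Q_j$ is a closed Stein submanifold of $\cM\times Q_j$. By Siu's theorem \cite{Siu}, a closed Stein submanifold has a Stein open neighbourhood. Call these neighbourhoods $Z_j$.

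Intersections of Stein open sets are Stein. By Cartan's Theorem B and Leray's theorem, the cover $\{Z_j\}$ computes the cohomology of $\cO(-2,-2)$ on $Z_1\cup Z_2\cup Z_3$. A cover by three sets has no alternating cochains of degree three, so $H^3=0$. As $Q$ is compact, the union contains $U\times Q$ for some neighbourhood $U$ of $x_0$. By Dolbeault's theorem, on $U\times Q$ we have
\be
\Phi=\bar\partial\,(\eta\eta'\psi+\eta\,\alpha+\eta'\alpha'+\beta)\,,
\ee
where $\psi,\alpha,\alpha',\beta$ do not contain $\eta,\eta'$.

\medskip\noindent{\it Extraction of $L$.} Comparing the coefficients of $\eta\eta'$, $\eta'$ and $\eta$ gives
\be
\delta\psi+\partial^{2,0}\alpha'-\partial^{0,2}\alpha=0\,,\qquad G=\partial^{0,2}\beta-\delta\alpha'\,,\qquad G'=\partial^{2,0}\beta-\delta\alpha\,. \lb{three}
\ee
The function $\psi$ is neutral, and we define $L=\int du\,dv\,\psi$. Let $\gamma$ be the $v$-integral of the $(1,0)$ part of $\alpha'$. Its coefficients have $u$-charge $-1$. Take the $(1,0)$ part of the first equation in \p{three} and the $(2,0)$ part of the second, and integrate them over $v$:
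\be
\partial^{2,0}\gamma=-d^+\!\int dv\,\psi\,,\qquad G=-d^+\gamma\,.
\ee
Write $\int dv\,\psi=L+\partial^{2,0}\rho$. Then $\gamma+d^-L+d^+\rho$ is annihilated by $\partial^{2,0}$. Its coefficients have negative charge, so it vanishes. Therefore $G=d^+d^-L=\Delta L$.

Likewise, the $u$-integral $\gamma'$ of the $(0,1)$ part of $\alpha$ obeys $\partial^{0,2}\gamma'=d'^+\!\int du\,\psi$ and $G'=-d'^+\gamma'$. This gives $G'=-\Delta'L$ with the same $L$. Since $g$ is real, $L$ may be replaced by its real part.

\medskip
Thus any invariant action \p{act} has the same metric as some $S_L$. By \p{tors} it also has the same torsion, which proves (B). We have shown at the same time that, for a metric Hermitian with respect to a Clifford structure, the conditions \p{ckt}, \p{lin} and \p{pot} are locally equivalent.

\subsection{The Wess-Zumino term}

The ${\cal N}=1$ coupling to a real gauge field $B=B_Mdx^M$ is
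\be
S_B=-i\int dt\,D_0(B_MD_0X^M)\,.
\ee
Its variation under the $r$-th supersymmetry is proportional to $\int dt\,d\theta\,(\iota_rdB)(D_0X,D_0X)$. So $S_B$ is invariant if and only if $dB$ has type $(1,1)$ for every $I_n$. By the polynomial argument of Sect.~2.2, this means $\delta(B|)=0$, the restriction being to $\Pi(u^+,v^+)$.

In the coordinates $z$, the operator $\delta$ is the standard $\bar\partial$. The Dolbeault lemma, with the harmonics as parameters, gives $B|=\delta\varphi$. By averaging we can make $\varphi$ neutral and tilde-real. Since $B|$ depends only on $u^+$ and $v^+$, the functions
\be
V^{2,0}=\partial^{2,0}\varphi\,,\qquad V^{0,2}=\partial^{0,2}\varphi \lb{V}
\ee
are analytic. They are tilde-real and obey $\cD^{2,0}V^{0,2}=\cD^{0,2}V^{2,0}$.

Conversely, any such pair has the form \p{V}, because $H^1(Q,\cO)=0$. Then $\delta\varphi$ is annihilated by both harmonic derivatives. Its coefficients are therefore linear in $u^+$ or in $v^+$. So $\delta\varphi=B|$ for a one-form $B$, and $\delta(B|)=0$.

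Substitute \p{V} into \p{C1} and integrate by parts in the harmonics. Up to total time derivatives, the bracket in \p{C1} becomes
\be
-\big(2D^{1,1}D^{-1,-1}+\{D^{-1,1},D^{1,-1}\}\big)\varphi\;\simeq\;2D^{-1,-1}\big(B_MD^{1,1}X^M\big)\,,
\ee
where \p{con2} was used. The harmonic average of $\lambda^k(u^-,v^-)\lambda^l(u^+,v^+)$ is an $SO(4)$ invariant tensor of trace $\frac12$, so it equals $\frac18\delta^{kl}$. We are left with $\frac14\sum_kD_k(B_MD_kX^M)$. The four terms are equal, because $dB$ has type $(1,1)$ for each $I_r$. Hence $S_{WZ}=S_B$, which proves (C).

\section{Particular cases}

\subsection{One integrable sector}

Suppose that $T_-$ is integrable, so that locally it is tangent to the fibres of a map $\cM\to\cM_+$. For sections $Y$ of $T_+$ and $Y'$ of $T_-$, the mixed relation in \p{br} is equivalent to
\be
[Y',I_rY]_+=I_r[Y',Y]_+\,,\qquad [Y,I_rY']_-=I_r[Y,Y']_-\,,
\ee
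where the subscripts denote the projections on $T_\pm$. The first equation says that $I_r|_{T_+}$ descends to $\cM_+$. The second says that parallel transport along $T_+$ preserves the complex structures of the fibres.

Transport along rays therefore identifies $\cM$ locally with $\cM_+\times\cM_-$, in such a way that $I_r|_{T_-}$ does not depend on the point $x\in\cM_+$. The bundle $T_+$ is spanned by
\be
\frac{\partial}{\partial x^M}-A^s_M(x)\,k'_s\,, \lb{hor}
\ee
where the $k'_s$ span the Lie algebra of vector fields preserving the complex structures of $\cM_-$. The other two relations in \p{br} state that $\cM_+$ and $\cM_-$ are hypercomplex, and that the curvature of $A^s$ vanishes on the pairs $e_a(u),e_b(u)$. The latter is the instanton equation on $\cM_+$. The Lie algebra is finite-dimensional, since it preserves the Obata connection of $\cM_-$. Each step of this argument is reversible.

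Thus a Clifford structure with integrable $T_-$ consists of two hypercomplex manifolds and an instanton on $\cM_+$ with values in the symmetry algebra of $\cM_-$. It is split exactly when the instanton is flat, and it is then a direct product.

Instanton bundles are a familiar source of hypercomplex and HKT manifolds \cite{J92,GP,Ver,Sw}, and non-split Clifford structures are implicit in those constructions. Manifolds with many anticommuting complex structures were also built in \cite{J95,BDM}. The argument above shows that \p{hor} is the only possibility when one sector is integrable.

\subsection{The corresponding potentials}

If $n_-=0$, the construction of Sect.~4.1 can be carried out without the harmonics $v$. Then $\cL'=0$, the constraint $D^{1,1}q^a=0$ becomes the usual Grassmann analyticity, and $\cL^a=\cL^{+3a}(q,u)$ is arbitrary. This is the multiplet of \cite{DI}, and our $L$ plays the role of the harmonic integral of the Lagrangian used there. So (A) and (B) contain the completeness statement conjectured in \cite{FIS2}. In this case (B) reduces to the theorem of \cite{BS}.

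For a split structure the same construction applies to each factor. The potentials proposed in \cite{DI} therefore describe exactly the split CKT geometries.

A wider class of solutions of \p{A2} is
\begin{align}
\cL^A\partial_A&=\cL^{+3a}(q,u)\,\partial_a+{\cal A}^s(q,u)\,k'_s\,,\nonumber\\
\cL'^A\partial_A&=\cL'^{+3\mu}(p,v)\,\partial_\mu+{\cal A}'^t(p,v)\,k_t\,. \lb{fam}
\end{align}
Here ${\cal A}^s$ and ${\cal A}'^t$ have charges $(2,0)$ and $(0,2)$. The fields $k_t=k_t^a(q,u)\partial_a$ commute with $\hat\partial^{2,0}+\cL^{+3a}\partial_a$, and the fields $k'_s=k'^\mu_s(p,v)\partial_\mu$ commute with $\hat\partial^{0,2}+\cL'^{+3\mu}\partial_\mu$. One finds
\be
[\cD^{2,0},\cD^{0,2}]={\cal A}^s\,(k'_s{\cal A}'^t)\,k_t-{\cal A}'^t\,(k_t{\cal A}^s)\,k'_s\,.
\ee
For ${\cal A}'=0$ this vanishes identically, so ${\cal A}^s$ is an additional unconstrained potential. It has the form of the usual analytic prepotential of an instanton \cite{HSS}, as expected from \p{hor}. Both ${\cal A}$ and ${\cal A}'$ can be present if $k_t{\cal A}^s=k'_s{\cal A}'^t=0$.

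\subsection{Eight-dimensional examples}

Take coordinates $x^k,y^k$, $k=0,\dots,3$, and the frame
\be
e_k=\frac{\partial}{\partial x^k}-A_k(x^1,x^2,x^3)\frac{\partial}{\partial y^0}\,,\qquad
e'_k=\frac{\partial}{\partial y^k}-A'_k(y^1,y^2,y^3)\frac{\partial}{\partial x^0}\,,
\ee
with $A_0A'_0\neq1$. Let $I_r$ act on the $e_k$, and $-I_r$ on the $e'_k$, by constant self-dual quaternionic matrices. Let $dA$ and $dA'$ be anti-self-dual. We have $[e_k,e'_l]=0$, while $[e_k,e_l]$ and $[e'_k,e'_l]$ are anti-self-dual in $k,l$. So \p{br} holds with all coefficients equal to zero. If both $dA$ and $dA'$ are nonzero, neither sector is integrable.

Let $g_\pm$ be the metrics on $T_\pm$ in which these frames are orthonormal. Put $\Box_+=\sum e_ke_k$ and $\Box_-=\sum e'_ke'_k$. On functions, $\Delta=\frac12G_0\Box_+$ and $\Delta'=\frac12G'_0\Box_-$, where $G_0$ and $G_0'$ correspond to $g_+$ and $g_-$. The first two equations in \p{lin} are empty for $n_\pm=1$. Hence the general CKT metric for this structure is
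\be
g=f\,g_++h\,g_-\,,\qquad \Box_+h+\Box_-f=0\,. \lb{eight}
\ee

\subsection{Metrics with no split description}

A metric of the form \p{eight} might still come from a split model with different complex structures. We now rule this out for
\be
g=f\,dx^kdx^k+(1+x^kx^k)\Big[(dy^0+x^1dx^0+x^2dx^3)^2+\sum_{r=1}^3(dy^r)^2\Big], \lb{ex}
\ee
where $f(x,y)$ is almost any quadratic polynomial with $f(0)>0$ and $\Box_-f=-8$. Here $A'=0$, $h=1+x^kx^k$ and $\Box_+h=8$, so \p{eight} holds.

\medskip\noindent{\it Step 1: every Hermitian complex structure commutes with $P$.} Let $W$ be the $(1,0)$ bundle of an integrable orthogonal complex structure $J$. It is involutive and maximally null. The Koszul formula then gives $\nabla_WW\subset W$, so the Riemann tensor vanishes when all four arguments lie in $W$ \cite{Gray}.

Fix a point, and an orthogonal complex structure $J$ at that point with $[J,P]\neq0$. Let $b$ be the restriction of $dx^kdx^k$ to $W$. It equals $g(P\cdot,\cdot)/2f$ there, so its kernel is $W\cap PW\neq W$. Since $\det P=1$, the spaces $W$ and $PW$ belong to the same family of maximal null subspaces, and $\dim(W\cap PW)$ is even. Thus $b$ has rank at least two. Choose a basis of $W$ in which $b$ is diagonal and $b_{11}=b_{22}=1$.

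Keep $f$ and $df$ fixed at the point. Up to a constant factor, the Hessian $H$ of $f$ enters the components $R_{ijkl}$ on $W$ through
\be
H_{ik}b_{jl}+H_{jl}b_{ik}-H_{il}b_{jk}-H_{jk}b_{il}\,.
\ee
The components $(1j1l)$ with $j,l\geq2$ give $H_{jl}+H_{11}b_{jl}$, and the component $(2123)$ gives $H_{13}$. These are seven independent complex linear functions of $H|_W$. As $W\cap\bar W=0$, a real symmetric form can have any restriction to $W$. So $R|_W=0$ imposes at least 14 real conditions on $H$, and at least 13 on the hyperplane $\Box_-f=-8$.

The space $O(8)/U(4)$ of all $J$ has dimension 12. Hence, at a given point, the polynomials $f$ for which some $J$ with $[J,P]\neq0$ satisfies $R|_W=0$ form a set of measure zero. The set of all such pairs (point, $f$) is semialgebraic, so Fubini's theorem applies. For almost every $f$, no such $J$ exists at almost every point. By continuity, every local Hermitian complex structure of \p{ex} then commutes with $P$.

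\medskip\noindent{\it Step 2: reduction to the HKT case.} Fix such an $f$. Suppose that $g$ is CKT for a split triple $J_r$ on a small ball around the origin. The $J_r$ preserve $T_+$ and $T_-$, which have rank four. So $-J_1J_2J_3$ equals $\pm1$ on each of them. If the two signs differ, the sectors of $J_r$ are $T_+$ and $T_-$. This is impossible, since $T_+$ is not integrable. After an overall change of sign, the $J_r$ are therefore quaternionic.

\medskip\noindent{\it Step 3: the metric is not HKT.} Choose frames $E_a(u)$ of $T_+$ and $E_\mu(u)$ of $T_-$ adapted to $J_r$, so that all four fields obey the first relation in \p{frame}. Normalize them by $g_\pm$. Two orthogonal quaternionic triples on $\mathbb R^4$ with the same orientation differ by a rotation. We can therefore take $E_\mu(u)=\varepsilon_\mu(Uu)$, where the $\varepsilon_\mu(\cdot)$ are constant combinations of the $\partial/\partial y^k$ and $U(x,y)\in SU(2)$. Put $\Theta=U^{-1}dU$. The span of $E_a(u)$ and $E_\mu(u)$ is null and involutive, which has two consequences.

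First, the $T_-$ part of $[E_a(u),E_b(u)]$ is null. It is also a multiple of $\partial/\partial y^0$, so it vanishes.

Second, the $T_-$ part of $[E_a(u),E_\mu(u)]$ is $E_\mu\big(\Theta(E_a(u))u\big)$, so $\Theta(E_a(u))u=\beta_a(u)u$ for some $\beta_a(u)$. The first equation in \p{lin}, written for $J_r$ and evaluated on $E_a,E_\mu,E_\nu$, reads $E_a(u)h=2\beta_a(u)h$.

A bilinear spinor-valued function of $u,w$ which vanishes at $w=u$ has the form $\la u,w\ra\zeta$. As an operator on $w$ it is traceless for all $u$ only if $\zeta=0$. The traceless $\Theta$ is therefore determined on $T_+$:
\be
\Theta(E_a(u))\,w=\big(E_a(w)\ln h\big)\,u-\tfrac12\big(E_a(u)\ln h\big)\,w\,. \lb{Th}
\ee
At the origin $dh=0$, so $\Theta$ vanishes on $T_+$ there. The Maurer-Cartan equation, evaluated at the origin on the two fields $E_a(u)$, $a=1,2$, reduces to
\be
E_1(u)\,\Theta(E_2(u))-E_2(u)\,\Theta(E_1(u))=0\,.
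\ee
Apply this to a spinor $w$ with $\la u,w\ra=1$ and use \p{Th}. The coefficient of $u$ is
\be
\big(E_1(u)E_2(w)-E_2(u)E_1(w)\big)\ln h=\tfrac12\,\Box_+h=4\,,
\ee
which is a contradiction.

\medskip
So \p{ex} is the metric of an ${\cal N}=4$ sigma model, but in no neighbourhood of the origin is it the metric of a split one. This proves (D).

\subsection{The zero-curvature equation}

One may ask whether \p{A2} can be solved in general by unconstrained potentials, as it is in \p{fam} for ${\cal A}'=0$. There is an obstruction at second order around the linear multiplet. For $n_\pm\geq1$ consider
\be
\cL_1=\kappa_{ab}\,q^aq^b\,p^\mu\partial_\mu\,,\qquad \cL'_1=\kappa'^\mu_{\nu\rho\tau}\,p^\nu p^\rho p^\tau\,\partial_\mu\,,
\ee
with nonzero constant symmetric coefficients obeying the reality condition. Both $(s\cL_1,0)$ and $(0,s\cL'_1)$ solve \p{A2} for all real $s$. Suppose that $(s\cL_1+s^2\cL_2+\dots,\ s\cL'_1+s^2\cL'_2+\dots)$ were also a solution. At order $s^2$,
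\be
\hat\partial^{2,0}\cL'_2-\hat\partial^{0,2}\cL_2+2\kappa_{ab}\,q^aq^b\,\cL'_1=0\,.
\ee
The coefficient of $q^aq^bp^\nu p^\rho p^\tau\partial_\mu$ in this equation is neutral. Integrating it over the harmonics removes the first two terms and leaves $\kappa_{ab}\,\kappa'^\mu_{\nu\rho\tau}=0$, which is false.

The tangents to curves of solutions through the linear multiplet therefore do not form a linear space. Changes of analytic coordinates do not affect this, since they can be undone along the curve. The space of multiplets is thus singular at the linear one, and unconstrained potentials cannot serve as smooth coordinates on it there.

\section{Summary and conclusions}

We have obtained a complete local superfield description of the ${\cal N}=4$, $d=1$ sigma models of the type \p{act}. The multiplet is given by \p{A1} and \p{A2}, the sigma-model action by \p{B1}, and the coupling to abelian gauge fields by \p{C1}. The metric and torsion follow from the scalar potential through \p{pot} and \p{tors}.

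Systems of ordinary and mirror $({\bf 4,4,0})$ multiplets are exactly the models in which both sectors of the tangent bundle are integrable. When only one sector is integrable, the extra datum is an instanton. The metrics \p{ex} show that non-split multiplets give new target spaces already in the minimal dimension eight.

Two questions remain open. We have not listed all solutions of \p{A2} with two non-integrable sectors, and we do not claim that \p{fam} exhausts them. Also, an ${\cal N}=8$ model of this type is in particular an ${\cal N}=4$ model, so by (B) every OKT metric \cite{GPS} has a scalar potential. It would be interesting to find the conditions on $\cL$, $\cL'$ and $L$ which single out these models.

\end{document}
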